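\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dof}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\begin{document}
\title{Homogeneous Riemannian Hypersurfaces of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homogeneous special real manifolds of five-dimensional supergravity are the homogeneous Riemannian level hypersurfaces of cubic polynomials. Such hypersurfaces are classified here in every degree and every dimension. The main step is a solution of the axioms of Vinberg's $N$-algebras. Every $N$-algebra is a quotient of the path algebra of a quiver, and it is determined by tensors which can be picked successively and freely from convex bodies. The theory is applied to obtain explicit lists in all degrees up to six, and in any degree $d$ for the hypersurfaces of rank at least $d-1$.
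\end{abstract}
\maketitle

\section*{Introduction}
The scalar fields of the vector multiplets in five-dimensional $N=2$ supergravity take values in a level set of a cubic polynomial $h$, with the Riemannian metric induced by $-\partial^2\log h$. The homogeneous manifolds of this kind were determined by de Wit and Van Proeyen \cite{dW-VP}. Cort\'es \cite{C} allowed $h$ to have any degree $d\ge 2$ and attached a K\"ahlerian tube domain to the hypersurface. He translated the classification of homogeneous Riemannian hypersurfaces into a question on normal J-algebras (Problem 1 of \cite{C}), which he answered for $d=2$ and $d=3$. For $d\ge 4$ the classification has since been obtained for curves by Lindemann \cite{L} and for surfaces by Lindemann and Swann \cite{L-S}, who point out that the general case is open.

The cone over a homogeneous Riemannian hypersurface is a homogeneous convex cone, and every such cone occurs in some degree. Which relative invariants of a \emph{given} cone are polynomials is known from the work of Ishi \cite{I} and Nakashima \cite{Na1}. So the difficulty lies with the cones. Vinberg \cite{V2} described them by $N$-algebras, that is, by systems of isometric maps which satisfy a number of nonlinear identities. There are inductive constructions \cite{R,D} and descriptions using graphs \cite{K-T,Y-N}. There are also classifications in low dimension \cite{K-T} and for special cones of rank three and four \cite{A-C,A-O}.

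In the first part of the paper we solve Vinberg's identities in arbitrary rank. An $N$-algebra turns out to be the same thing as a family of Euclidean spaces $U_{ij}$, $i<j$, together with tensors $A_{ijk}\in\so(U_{ij})\otimes\so(U_{jk})$, such that $1+A_{ijk}\ge 0$ and consecutive tensors commute (Theorem \ref{structThm}). Chosen in the right order, each tensor ranges over a compact convex body in a vector space determined by the earlier ones, and no equation remains (Proposition \ref{freeProp}). For a single isometric map this parametrization is due to Parker \cite{P} and Toth \cite{T}, cf.\ \cite{Ch-W}. The new point is that these tensors, and their commutation, govern the whole algebra.

In the second part we deduce our main result, Theorem \ref{mainThm}. It gives, for every $d$, a bijection between the homogeneous Riemannian hypersurfaces of degree $d$ and the above data equipped with integral weights of sum $d$ which satisfy explicit linear inequalities. The inequalities are then solved for all hypersurfaces of rank at least $d-1$ (Theorem \ref{rankThm}) and for all hypersurfaces of degree $d\le 6$ (Theorem \ref{sixThm}). The quartics are written out in \ref{quarticSec}. Finally, we show that for each $d\ge4$ continuous families exist in $\R^n$ exactly if $n\ge 11$. We also confirm the expectation of \cite{L-S} that homogeneous hypersurfaces of degree $d\ge3$ are singular at infinity.

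Only Riemannian signature is treated. The classification is by parameters, and we do not determine which dimensions of root spaces occur. Already for $d=4$ that question is Hurwitz's problem on products of sums of squares, see Remark \ref{HurwitzRem}.

\tableofcontents

\section{Basic constructions for homogeneous cones}
\subsection{Riemannian hypersurfaces and $N$-algebras}
All vector spaces are real and of finite dimension.

\begin{dof}
Let $h$ be a homogeneous polynomial of degree $d\ge2$ which is not a power of a polynomial of lower degree. A connected open subset $\cH\subset\{h=1\}$ is a {\bf Riemannian hypersurface of degree $d$} if $-\frac1d\partial^2\log h$ is positive definite on $T\cH$. It is {\bf homogeneous} if the identity component $\Aut_0(h)$ of the linear stabilizer of $h$ acts transitively on it. Two hypersurfaces are {\bf equivalent} if a linear isomorphism maps one onto the other.
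\end{dof}

By Euler's identity, the radial vector has square $d$ with respect to $-\partial^2\log h$ and is orthogonal to $\cH$. So $\cH$ is Riemannian if and only if $-\partial^2\log h$ is positive definite on the ambient space at the points of $\cH$.

\begin{thm}[{\cite[Thm.\ 2.1]{C}}]\label{CThm}
If $\cH$ is a homogeneous Riemannian hypersurface, then the cone $\R^+\cH$ is convex and contains no line, and a triangular subgroup of $\Aut_0(h)$ acts simply transitively on $\cH$.
\end{thm}

Consider an orthogonal sum $N=\bigoplus_{1\le i<j\le r}N_{ij}$ of Euclidean spaces, with a bilinear product such that $N_{ij}N_{jk}\subset N_{ik}$ and $N_{ij}N_{lk}=0$ for $j\ne l$. We put $N_{ij}=0$ for $i\ge j$. For $u\in N_{jk}$ and $w\in N_{lk}$ with $j<l$, define $uw^*\in N_{jl}$ by
\[ \la uw^*,z\ra=\la u,zw\ra ,\qquad z\in N_{jl}. \]

\begin{dof}
$N$ is an {\bf $N$-algebra of rank $r$} if
\begin{itemize}
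\item[(N1)] the product is associative,
\item[(N2)] $|yu|=|y|\,|u|$ for $y\in N_{ij}$, $u\in N_{jk}$,
\item[(N3)] $(yu)w^*=y(uw^*)$ for $y\in N_{ij}$, $u\in N_{jk}$, $w\in N_{lk}$, $j<l$.
\end{itemize}
An {\bf isomorphism} is an isometric isomorphism of algebras which maps each $N_{ij}$ onto $N'_{\pi(i)\pi(j)}$, for some permutation $\pi$.
\end{dof}

Vinberg's form of (N3) is that $u\perp Nw$ implies $Nu\perp Nw$. The two forms are equivalent. Indeed, for $u\in Nw$ the identity (N3) follows from (N1) and (N2), and for $u\perp Nw$ it reads $(yu)w^*=0$.

Let $T=\R^r\oplus N$ be the associative algebra of upper triangular matrices with real diagonal entries, and let $G\subset T$ be the group of those with positive diagonal. Let $V$ be a second copy of the vector space $\R^r\oplus N$, with coordinates $x_i\in\R$ and $x_{ij}\in N_{ij}$. In both spaces the diagonal units are denoted by $e_i$, and $e=\sum e_i$. For $t\in T$ define $tt^*\in V$ by
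\[ (tt^*)_i=\sum_{k\ge i}|t_{ik}|^2,\qquad (tt^*)_{ij}=t_{jj}t_{ij}+\sum_{k>j}t_{ik}t_{jk}^* . \]

\begin{thm}[Vinberg]\label{VThm}\mbox{}
\begin{itemize}
\item[(i)] The formula $g\cdot(tt^*)=(gt)(gt)^*$, $t\in T$, defines a linear triangular action of $G$ on $V$. The orbit $\Omega(N)=G\cdot e$ is an open convex cone containing no line, and $G$ acts simply transitively on it.
\item[(ii)] Every homogeneous open convex cone containing no line is linearly isomorphic to a cone $\Omega(N)$, and $N$ is unique up to isomorphism.
\item[(iii)] The maximal connected triangular subgroups of a connected linear Lie group are conjugate.
\end{itemize}
\end{thm}

For (i) and (ii) see \cite[Ch.\ III]{V2}, or \cite[\S2]{A-M-S} for an account in our normalization. For (iii) see \cite{V1}. Stabilizers of points in the automorphism group of such a cone are compact, so a connected triangular group of automorphisms acts freely. If it is transitive, it is therefore a maximal connected triangular subgroup.

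\subsection{The $N$-algebra associated to a metric quiver}
An operator given on some factors of a tensor product is extended by the identity on the other factors. Note that the elements of $\so(U)\otimes\so(U')$ are symmetric endomorphisms of $U\otimes U'$.

\begin{dof}
A {\bf metric quiver} $(U,A)$ of rank $r$ consists of Euclidean spaces $U_{ij}$, $1\le i<j\le r$, and tensors $A_{ijk}\in\so(U_{ij})\otimes\so(U_{jk})$, $i<j<k$, such that
\begin{itemize}
\item[(Q1)] $1+A_{ijk}$ is positive semidefinite,
\item[(Q2)] $A_{ijk}$ and $A_{jkl}$ commute on $U_{ij}\otimes U_{jk}\otimes U_{kl}$.
\end{itemize}
Its {\bf vertices} are $1,\dots,r$ and its {\bf arrows} are the pairs $(i,j)$ with $U_{ij}\neq0$. An {\bf isomorphism} consists of a permutation $\pi$ of the vertices which maps the arrows onto the arrows, and of isometric isomorphisms $U_{ij}\to U'_{\pi(i)\pi(j)}$ which carry $A$ to $A'$.
\end{dof}

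A {\bf path} is a sequence $p=(i_0,\dots,i_m)$, $m\ge1$, in which every pair $(i_{a-1},i_a)$ is an arrow. We put
\[ U_p=U_{i_0i_1}\otimes\dots\otimes U_{i_{m-1}i_m},\qquad P_p=\prod_{a=1}^{m-1}\bigl(1+A_{i_{a-1}i_ai_{a+1}}\bigr). \]
The factors of $P_p$ commute and are positive semidefinite. Hence $\la P_p\,\cdot,\cdot\ra$ induces a Euclidean scalar product on $N_p=U_p/\ker P_p$. Let $N_{ij}$ be the orthogonal sum of the $N_p$ over all paths from $i$ to $j$, and let $N(U,A)=\bigoplus N_{ij}$. In particular,
\begin{equation}\label{dimEq}
n_{ij}:=\dim N_{ij}=\sum_{p\text{ from }i\text{ to }j}\rk P_p .
\end{equation}

\begin{prop}\label{constrProp}
The tensor product induces maps $N_p\times N_q\to N_{pq}$ for all composable paths $p,q$. With this product $N(U,A)$ is an $N$-algebra.
\end{prop}

\noindent{\bf Proof:}
Let $A$ be the tensor belonging to the last arrow of $p$ and the first arrow of $q$. Then $P_{pq}=(P_p\otimes 1)(1\otimes P_q)(1+A)$, and the three factors commute. So the product is well defined, and it is clearly associative.

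Write $A=\sum_\alpha S_\alpha\otimes S'_\alpha$, where both families consist of linearly independent skew operators. By (Q2) and the independence of the $S'_\alpha$, each $S_\alpha$, acting on the last factor of $U_p$, commutes with $P_p$. It therefore induces a skew endomorphism of $N_p$. In the same way $S'_\alpha$ induces a skew endomorphism of $N_q$. For $y,y'\in N_p$ and $u,u'\in N_q$ we obtain
\begin{equation}\label{gramEq}
\la yu,y'u'\ra=\la y,y'\ra\la u,u'\ra+\sum_\alpha\la S_\alpha y,y'\ra\la S'_\alpha u,u'\ra .
\end{equation}
Skewness gives $|yu|=|y||u|$. For general $y\in N_{ij}$ and $u\in N_{jk}$, the products $y_pu_q$ of their components belong to different paths, so they are mutually orthogonal. This proves (N2).

In (N3) we may take $y\in N_o$, $u\in N_{q'}$ and $w\in N_q$, where the paths $o,q',q$ lead from $i$ to $j$, from $j$ to $k$ and from $l$ to $k$ respectively. If $q$ is not a final segment of $q'$, then it is not a final segment of $oq'$, because $l>j$. In this case both sides vanish. Otherwise $q'=pq$ with a path $p$ from $j$ to $l$, and we may assume $u=zu'$ with $z\in N_p$, $u'\in N_q$. By (\ref{gramEq}),
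\[ (zu')w^*=\la u',w\ra z+\sum_\alpha\la S'_\alpha u',w\ra S_\alpha z . \]
The same formula holds with $yz\in N_{op}$ in place of $z$, since $op$ and $p$ have the same last arrow. As $S_\alpha(yz)=y(S_\alpha z)$, we get (N3). $\Box$

\subsection{Classification of $N$-algebras and of homogeneous cones}

\begin{thm}\label{structThm}
Every $N$-algebra is isomorphic to $N(U,A)$ for a metric quiver $(U,A)$, which is unique up to isomorphism. Hence the homogeneous open convex cones containing no line correspond, up to isomorphism, bijectively to the metric quivers.
\end{thm}

\noindent{\bf Proof:}
Let $N$ be an $N$-algebra. Let $U_{ij}$ be the orthogonal complement of $(N^2)_{ij}=\sum_lN_{il}N_{lj}$ in $N_{ij}$. This defines arrows and paths. For a path $p$ let $\mu_p:U_p\to N$ be the multiplication map and $M_p$ its image. By induction on $j-i$, the space $N_{ij}$ is the sum of the $M_p$ over the paths from $i$ to $j$.

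The first step is to separate paths with different last arrows. Let $u\in U_{jk}$ and $w\in U_{lk}$ with $j<l$. Then $uw^*=0$ by the definition of $U_{jk}$, and (N3) gives $(yu)w^*=0$ for $y\in N_{ij}$. Thus $u$ and $Nu$ are orthogonal to $Nw$. It follows that $M_p\perp M_q$ if $p$ and $q$ have the same end points and different last arrows.

The second step is to define the tensors. For $u,u'\in U_{jk}$ let $\theta(u,u')$ be the endomorphism $y\mapsto(yu)u'^*$ of $\bigoplus_{i<j}N_{ij}$. It preserves each summand, and
\[ \la\theta(u,u')y,y'\ra=\la yu,y'u'\ra . \]
Hence $\theta(u,u')^t=\theta(u',u)$, and $\theta(u,u)=|u|^2$ by (N2). By (N1) and (N3),
\begin{equation}\label{leftEq}
\theta(u,u')(xy)=x\,\theta(u,u')y,\qquad x\in N_{li},\ y\in N_{ij}.
\end{equation}
So $\theta(u,u')$ preserves $(N^2)_{ij}$. Its transpose does so too, and therefore $\theta(u,u')$ preserves $U_{ij}$. Define $A_{ijk}$ by
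\begin{equation}\label{thetaEq}
\la(1+A_{ijk})(v\otimes u),v'\otimes u'\ra=\la\theta(u,u')v,v'\ra,\qquad v,v'\in U_{ij}.
\end{equation}
The operator $\theta(u,u')-\la u,u'\ra$ is skew, and it is alternating in $u,u'$. Hence $A_{ijk}\in\so(U_{ij})\otimes\so(U_{jk})$. Condition (Q1) holds because $1+A_{ijk}=\mu_p^t\mu_p$ for $p=(i,j,k)$.

Now let $p$ be any path with last arrow $(i,j)$, and let $pk$ be its prolongation by an arrow $(j,k)$. By (\ref{leftEq}) we have $\theta(u,u')\mu_p=\mu_p\,\theta(u,u')$, where on the right $\theta(u,u')$ acts on the last factor of $U_p$. In particular $\theta(u,u')$ preserves $M_p$. So $M_p\perp M_{p'}$ implies $M_{pk}\perp M_{p'k}$. Together with the first step this shows, by induction on the length, that the spaces $M_p$ are mutually orthogonal.

Put $\Gamma_p=\mu_p^t\mu_p$. For $\eta,\eta'\in U_p$ we have
\[ \la\mu_p(\eta)u,\mu_p(\eta')u'\ra=\la\Gamma_p\,\theta(u,u')\eta,\eta'\ra, \]
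which means that $\Gamma_{pk}=\Gamma_p(1+A_{ijk})$. In particular
\[ \Gamma_{(i,j,k,l)}=(1+A_{ijk})(1+A_{jkl}). \]
This operator and its two factors are symmetric, so the factors commute. This is (Q2). Moreover $\Gamma_p=P_p$ for all $p$. Hence the maps $\mu_p$ induce isometries $N_p\to M_p$, and these combine to an isomorphism $N(U,A)\to N$.

The passage from $N$ to $(U,A)$ respects isomorphisms, and applied to $N(U,A)$ it returns $(U,A)$. This proves uniqueness. The last statement follows from Proposition \ref{constrProp} and Theorem \ref{VThm}. $\Box$

\medskip
Next we show that all metric quivers are obtained by free choices. For an arrow $(j,k)$ let
\[ K_{jk}=\{S\in\End(U_{jk})\mid 1\otimes S\text{ commutes with }A_{ijk}\text{ for all }i<j\}, \]
and let $\mathfrak k_{jk}=K_{jk}\cap\so(U_{jk})$. These spaces depend only on the data at the vertices $1,\dots,k$.

\begin{prop}\label{freeProp}
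The extensions of a metric quiver of rank $r-1$ by a vertex $r$ are obtained as follows. Choose arbitrary Euclidean spaces $U_{kr}$, $k<r$. Then choose, independently for each arrow $(j,k)$ with $k<r$, an arbitrary point $A_{jkr}$ of
\[ B_{jkr}=\{A\in\mathfrak k_{jk}\otimes\so(U_{kr})\mid 1+A\ge0\}. \]
The set $B_{jkr}$ is a compact convex neighbourhood of $0$ in $\mathfrak k_{jk}\otimes\so(U_{kr})$.
\end{prop}

\noindent{\bf Proof:}
The conditions involving the vertex $r$ are $1+A_{jkr}\ge0$ and $[A_{ijk},A_{jkr}]=0$. Expanding $A_{jkr}$ in a basis of $\so(U_{kr})$, we see that the second condition holds for all $i$ if and only if $A_{jkr}\in\mathfrak k_{jk}\otimes\so(U_{kr})$. The set $B_{jkr}$ is closed, convex and contains all small $A$. It is bounded because its elements have trace $0$ and eigenvalues $\ge-1$. $\Box$

\begin{exa}
The choice $A=0$ is always possible, and $N(U,0)$ is the path algebra without its diagonal. If $U_{i,i+1}=\R$ and there are no other arrows, one gets the cone of positive definite real symmetric matrices.
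\end{exa}

\section{Homogeneous hypersurfaces}
\subsection{Classification in arbitrary degree}
Let $N=N(U,A)$ have rank $r$. For $s\in\R^r$ define a function on $\Omega=\Omega(N)$ by
\[ h_s(gg^*)=\prod_i g_{ii}^{2s_i},\qquad g\in G. \]
It is a relative invariant of $G$, homogeneous of degree $\sum s_i$, and on the diagonal it equals $\prod x_i^{s_i}$.

Let a prime refer to the subalgebra on the vertices $1,\dots,r-1$, and put $W=\bigoplus_{i<r}N_{ir}$. Write $x\in V$ as $(x',w,x_r)$ with $x'\in V'$ and $w=(w_i)\in W$. Let $ww^*\in V'$ have the entries $|w_i|^2$ and $w_iw_j^*$. By Theorem \ref{VThm}(i), $(gw)(gw)^*=g\cdot(ww^*)$ for $g\in G'$. The formula for $tt^*$ shows that $x\in\Omega$ if and only if $x_r>0$ and $x'-ww^*/x_r\in\Omega'$, and that
\begin{equation}\label{recEq}
h_s(x)=x_r^{s_r}\,h_{s'}\Bigl(x'-\frac{ww^*}{x_r}\Bigr).
\end{equation}
This recursion computes $h_s$ explicitly. By induction it also shows that $\Omega$ meets the diagonal in the positive orthant, and that at the point $e$ we have $\partial\log h_s=\sum s_i\,dx_i$ and
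\begin{equation}\label{hessEq}
-\partial^2\log h_s(\xi,\xi)=\sum_is_i\xi_i^2+2\sum_{i<j}s_i|\xi_{ij}|^2 .
\end{equation}

For each $k$ we define numbers $c_{ik}$ and $\eps_{ik}$, for $i=k-1,\dots,1$ in this order, from the dimensions (\ref{dimEq}):
\[ c_{ik}=n_{ik}-\sum_{i<j<k}n_{ij}\eps_{jk},\qquad
\eps_{ik}=\begin{cases}1&\text{if }c_{ik}>0,\\0&\text{otherwise.}\end{cases} \]

\begin{dof}
A {\bf weight of degree $d$} for $(U,A)$ is a sequence $s=(s_1,\dots,s_r)$ of positive integers with sum $d$ and greatest common divisor $1$, such that
\begin{equation}\label{weightEq}
s_k\ge\sum_{j<k}\eps_{jk}s_j\qquad\text{for all }k.
\end{equation}
\end{dof}

The next lemma and proposition are essentially known. They reformulate results of Graczyk and Ishi \cite{G-I} and of Nakashima \cite{Na1}, and the reduction in the lemma is that of \cite{Na2}. We give short proofs in our notation.

\begin{lemma}\label{genericL}
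We have $c_{ik}\ge\dim U_{ik}$ for all $i<k$. The set of $w\in W$ for which $ww^*$ lies in the $G'$-orbit of $\sum_{j<r}\eps_{jr}e_j$ is dense in $W$.
\end{lemma}

\noindent{\bf Proof:}
It suffices to treat $k=r$. Say that $w$ is reduced from $i$ on if $|w_j|=\eps_{jr}$ and $w_jw_l^*=0$ for $i\le j<l$, and also $|w_{r-1}|=\eps_{r-1,r}$ if $i\le r-1$. We show by downward induction on $i$ that, for $(w_i,\dots,w_{r-1})$ in a dense set, $w$ can be reduced from $i$ on by an element of $G'$ which differs from the unit matrix only in the rows $\ge i$. For $i=r$ there is nothing to show.

Suppose that $w$ has been reduced from $i+1$ on. This has not changed $w_i$. By (N3),
\[ \la yw_j,zw_l\ra=\la y(w_jw_l^*),z\ra=0,\qquad y\in N_{ij},\ z\in N_{il},\ i<j<l. \]
So the subspaces $N_{ij}w_j$ are mutually orthogonal. Their sum $S$ lies in $(N^2)_{ir}$ and has dimension $\sum_jn_{ij}\eps_{jr}$. Thus $c_{ir}$ is the codimension of $S$ in $N_{ir}$, and $c_{ir}\ge\dim U_{ir}$.

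Acting with the $i$-th row we can replace $w_i$ by any element of $\R^+w_i+S$. If $c_{ir}=0$, we can achieve $w_i=0$. If $c_{ir}>0$ and $w_i\notin S$, we can make $w_i$ a unit vector orthogonal to $S$. Since $S$ depends only on the components $w_j$ with $j>i$, this completes the induction. If $w$ is reduced from $1$ on, then $ww^*=\sum\eps_{jr}e_j$. $\Box$

\begin{prop}\label{polyProp}
Let all $s_i$ be positive. Then $h_s$ is the restriction of a polynomial if and only if the $s_i$ are integers and satisfy (\ref{weightEq}).
\end{prop}

\noindent{\bf Proof:}
We begin with an estimate. Suppose that $h_s$ is a polynomial, let $\delta\in\{0,1\}^r$ and put $e_\delta=\sum\delta_je_j$. Then for all $x\in V$
\begin{equation}\label{degEq}
\deg_\tau h_s(x+\tau e_\delta)\le\sum_j\delta_js_j,\qquad\text{with equality for }x=e.
\end{equation}
Indeed, the diagonal matrix with entries $\tau^{-\delta_j/2}$ multiplies $h_s$ by $\tau^{-\sum\delta_js_j}$, and it maps $x+\tau e_\delta$ to a vector which stays bounded as $\tau\to\infty$. The case $x=e$ is clear.

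Now we use induction on $r$, the case $r=1$ being trivial. If $h_s$ is a polynomial, then $h_{s'}$ is a polynomial and $s_r$ is an integer, as we see by putting $w=0$. Assume these two conditions. By Lemma \ref{genericL}, the relative invariance of $h_{s'}$ and (\ref{degEq}), the polynomial $h_{s'}(x'-\tau ww^*)$ in $(x',w,\tau)$ has degree exactly $\sum_{j<r}\eps_{jr}s_j$ in $\tau$. By (\ref{recEq}), $h_s$ is a polynomial if and only if this degree is at most $s_r$. $\Box$

\begin{thm}\label{mainThm}
Let $d\ge2$. For every metric quiver $(U,A)$ and every weight $s$ of degree $d$,
\[ \cH(U,A,s)=\{x\in\Omega(N(U,A))\mid h_s(x)=1\} \]
is a homogeneous Riemannian hypersurface of degree $d$ in a space of dimension $r+\sum_{i<j}n_{ij}$. Every homogeneous Riemannian hypersurface of degree $d$ is equivalent to one of these. Two of them are equivalent if and only if there is an isomorphism of the metric quivers which preserves the weights.
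\end{thm}

\noindent{\bf Proof:}
Let $s$ be a weight of degree $d$. By Proposition \ref{polyProp}, $h=h_s$ is a polynomial of degree $d$. If $h=f^m$ for a polynomial $f$, then restriction to the diagonal shows that $m$ divides all $s_i$, so $m=1$. The set $\cH=\cH(U,A,s)$ is open in $\{h=1\}$, and it is an orbit of the connected group
\[ G_1=\Bigl\{g\in G\Bigm|\prod g_{ii}^{s_i}=1\Bigr\}\subset\Aut_0(h). \]
It is Riemannian by (\ref{hessEq}), and hence complete. The orbit $\Aut_0(h)\cdot e$ is a connected Riemannian manifold which contains $\cH$ as a complete open submanifold. So it equals $\cH$, and $\cH$ is homogeneous.

Conversely, let $\cH\subset\{h=1\}$ be a homogeneous Riemannian hypersurface of degree $d$. By Theorem \ref{CThm}, a triangular group $L\subset\Aut_0(h)$ acts simply transitively on $\cH$, and $\R^+\cH$ is a homogeneous convex cone containing no line. By Theorem \ref{structThm} we may identify this cone with $\Omega(N(U,A))$. By Theorem \ref{VThm}(iii) we may assume $\R^+\times L=G$, and after a dilation $h(e)=1$. Then $g\mapsto h(g\cdot e)$ is a positive character of $G$. It is trivial on the commutator subgroup $1+N$, so $h=h_s$ for some $s\in\R^r$. By (\ref{hessEq}) all $s_i$ are positive. By Proposition \ref{polyProp} they are integers satisfying (\ref{weightEq}). If $m$ divides all $s_i$, then $h_{s/m}$ is a polynomial by the same proposition, and $h=(h_{s/m})^m$ forces $m=1$. Thus $s$ is a weight of degree $d$ and $\cH=\cH(U,A,s)$.

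An isomorphism of metric quivers which preserves the weights obviously induces an equivalence. Finally, let $\varphi$ be an equivalence from $\cH(U,A,s)$ onto $\cH(\tilde U,\tilde A,\tilde s)$. Then $h_{\tilde s}\circ\varphi=h_s$. The groups $\varphi G\varphi^{-1}$ and $\tilde G$ are maximal connected triangular subgroups of $\R^+\times\Aut_0(h_{\tilde s})$. After composing $\varphi$ with an element of $\Aut_0(h_{\tilde s})$ we may therefore assume that $\varphi G\varphi^{-1}=\tilde G$ and $\varphi(e)=\tilde e$. The induced isomorphism $\Phi:T\to\tilde T$ of Lie algebras satisfies
\[ \varphi(X\cdot e)=\Phi(X)\cdot\tilde e,\qquad X\in T, \]
where $X\cdot e$ has the entries $2X_{ii}$ and $X_{ij}$.

Now $\Phi$ maps $N=[T,T]$ onto $\tilde N$. Hence $\varphi$ maps the off-diagonal part of $V$ onto that of $\tilde V$, and agrees there with $\Phi$. Since $\varphi$ is an isometry of the forms (\ref{hessEq}), it also maps the diagonal onto the diagonal. It preserves the positive orthants and sends $e$ to $\tilde e$. So there is a permutation $\pi$ with $\varphi(e_i)=\tilde e_{\pi(i)}$, and consequently $\Phi(e_i)=\tilde e_{\pi(i)}$ and $\tilde s_{\pi(i)}=s_i$. As
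\[ N_{ij}=\{y\in N\mid[e_i,y]=y,\ [e_j,y]=-y\}, \]
$\Phi$ maps $N_{ij}$ onto $\tilde N_{\pi(i)\pi(j)}$. It does so isometrically, by (\ref{hessEq}). It preserves products, because $yu=[y,u]$ for $y\in N_{ij}$, $u\in N_{jk}$. So $\Phi|N$ is an isomorphism of $N$-algebras. By the proof of Theorem \ref{structThm} it restricts to an isomorphism of metric quivers with the same permutation $\pi$. $\Box$

\medskip
We call $r$ the {\bf rank} of the hypersurface. Clearly $2\le r\le d$.

\begin{rem}
The group $V\rtimes G$ acts simply transitively on the tube domain $V+i\Omega$. Its Lie algebra is the normal J-algebra which \cite[Prop.\ 2.2]{C} attaches to $\cH(U,A,s)$. The root spaces $\mathfrak x_{ij}^-$ of \cite{C} are the $N_{ij}$. For the metric $-\partial^2\log h_s$, formula (\ref{hessEq}) shows that the key algebras have the roots $\mu_i=1/\sqrt{s_i}$. So Theorem \ref{mainThm} also lists these normal J-algebras in every degree.
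\end{rem}

\subsection{Hypersurfaces of high rank and of degree at most six}
We now solve the inequalities (\ref{weightEq}). Put
\[ I_k=\{j\mid U_{jk}\ne0\},\qquad E_k=\{j\mid\eps_{jk}=1\}. \]
By Lemma \ref{genericL} we have $I_k\subset E_k$. Hence $s_j\le s_k$ for every arrow $(j,k)$. After renumbering the vertices we may and will assume that $s_1\le\dots\le s_r$.

\begin{dof}
An arrow $(j,k)$ is {\bf special} if $\rk(1+A_{ijk})=\dim U_{ij}$ for all $i<j$. A {\bf special forest} is a metric quiver in which all arrows are special and at most one arrow ends at each vertex.
\end{dof}

An arrow $(j,k)$ is thus special if the isometric maps $U_{ij}\times U_{jk}\to N_{(i,j,k)}$ are special in the sense of \cite{C}. Such a map is a Clifford module structure on $U_{ij}$, see \cite{L-M} for their classification. Explicitly, let $u_0,\dots,u_{m-1}$ be an orthonormal basis of $U_{jk}$ and identify $N_{(i,j,k)}$ with $U_{ij}$ by means of $u_0$. Then $vu_\alpha=J_\alpha v$, where $J_1,\dots,J_{m-1}$ are anticommuting orthogonal complex structures. In the notation (\ref{thetaEq}),
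\begin{equation}\label{cliffEq}
\theta(u_\alpha,u_0)=J_\alpha,\qquad\theta(u_\alpha,u_\beta)=J_\alpha J_\beta\qquad(\alpha,\beta\ge1,\ \alpha\ne\beta).
\end{equation}
Conversely, any such $J_\alpha$ define a special isometric map.

For $j\in I_k$ and $i<j$ let $m_{ijk}$ be the dimension of the span of $N_{ij}U_{jk}$.

\begin{lemma}\label{EL}\mbox{}
\begin{itemize}
\item[(i)] $m_{ijk}\ge n_{ij}$, with equality for all $i<j$ if and only if $(j,k)$ is special.
\item[(ii)] $E_k=I_k$ if and only if $m_{ijk}=n_{ij}$ for all $j\in I_k$ and all $i<j$ with $i\notin I_k$.
\item[(iii)] $|E_k|\le1$ if and only if either no arrow ends at $k$, or exactly one does and it is special.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:}
Right multiplication by a unit vector $u\in U_{jk}$ embeds $N_p$ into $N_{pk}$, for every path $p$ ending at $j$. If these embeddings are onto for the paths of length one, then by associativity they are onto for all $p$. This gives (i).

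We have $n_{ik}=\dim U_{ik}+\sum_{j\in I_k,\,j>i}m_{ijk}$. Suppose that $i\notin I_k$ and that $E_k$ and $I_k$ contain the same indices $>i$. Then
\[ c_{ik}=\sum_{j\in I_k,\ j>i}(m_{ijk}-n_{ij}) \]
is a sum of nonnegative terms. So (ii) follows by downward induction on $i$. Statement (iii) follows from (i), (ii) and $I_k\subset E_k$. $\Box$

\medskip
In a special forest, a vertex $j$ at which an arrow ends has a unique {\bf parent} $j^-$. We then write $U_j=U_{j^-j}$ and $K_j=K_{j^-j}$. The {\bf depth} of a vertex is the number of its ancestors. The next lemma describes all arrows which can be attached to a special forest. In particular it constructs all special forests, one vertex at a time.

\begin{lemma}\label{attachL}
Let $j$ be a vertex of a special forest. The possible arrows $(j,k)$ to a new vertex $k$ are as follows.
\begin{itemize}
\item[(i)] If $j$ has depth $0$, then $U_{jk}$ is any nonzero Euclidean space, and the arrow is special.
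\item[(ii)] If $j$ has depth $1$, then $A_{j^-jk}$ is any element of $\so(U_j)\otimes\so(U_{jk})$ satisfying (Q1). The arrow is special if and only if this tensor comes from a Clifford module structure (\ref{cliffEq}) on $U_j$.
\item[(iii)] Let $j$ have depth at least $2$, and let $J_\alpha$ define the Clifford module structure of the arrow $(j^-,j)$. Then
\[ K_j\cong\begin{cases}\C&\text{if }\dim U_j=2,\\ \HH&\text{if }\dim U_j=4\text{ and }J_1J_2J_3=\pm1,\\ \R&\text{otherwise.}\end{cases} \]
The arrows $(j,k)$ are given by the real subspaces $U_{jk}\subset K_j^\rho$, $\rho\ge1$, which span $K_j^\rho$ as a right $K_j$-vector space, with $\theta(u,u')=\sum_a\bar u'_au_a$. Moreover $m_{ijk}=\rho\,n_{ij}$ for all $i<j$. In particular the arrow is special if and only if $\rho=1$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:}
Parts (i) and (ii) follow from Proposition \ref{freeProp}, since $K_j=\End(U_j)$ in depth $1$.

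In (iii) put $m=\dim U_j$. The algebra $K_j$ is defined by commutation with a single tensor, which has the form $\sum_{\alpha<\beta}\theta(u_\alpha,u_\beta)\otimes F_{\alpha\beta}$ for the standard basis $F_{\alpha\beta}$ of $\so(m)$. So $K_j$ is the commutant in $\End(\R^m)$ of the orthogonal complement of the kernel of the linear map $F_{\alpha\beta}\mapsto\theta(u_\alpha,u_\beta)$. By (\ref{cliffEq}) this map is, up to a constant factor, the representation of $\so(m)$ on the Clifford module, and no $F_{\alpha\beta}$ is in its kernel. The kernel is an ideal. Hence it is zero, unless $m=4$ and $J_1J_2=\pm J_3$, in which case it is one of the two simple ideals. The commutant of $\so(m)$ is $\R$ for $m\ne2$ and $\C$ for $m=2$. The commutant of a simple ideal of $\so(4)$ is $\HH$. In each case transposition is the usual conjugation of $K_j$.

Choose an orthonormal basis of $U_{jk}$. By Proposition \ref{freeProp}, the possible operators $1+A_{j^-jk}$ are the positive semidefinite Hermitian matrices $\Theta$ over $K_j$ whose real part is the unit matrix. Let $\rho$ be the rank of $\Theta$ over $K_j$. By the spectral theorem, $\Theta$ is the Gram matrix of a spanning family in $K_j^\rho$, and this family is orthonormal over $\R$. Conversely, every such family gives such a matrix. This is the stated description.

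If $n_{ij}\ne0$, then $N_{ij}=N_p$ for the unique path $p$ from $i$ to $j$. The algebra $K_j$ commutes with $P_p$, so it acts on $N_p$. The dimension of $N_{pk}$ is the rank of $\Theta$ as an operator on $N_p\otimes U_{jk}$. Diagonalizing $\Theta$ over $K_j$, we find that this rank is $\rho\dim N_p$. $\Box$

\begin{thm}\label{rankThm}
The homogeneous Riemannian hypersurfaces of degree $d$ and rank $d$ are those given by the special forests with $d$ vertices and $s=(1,\dots,1)$.

For $d\ge3$, those of rank $r=d-1$ have $s=(1,\dots,1,2)$. Their metric quivers are precisely those obtained from a special forest on the vertices $1,\dots,r-1$ by adding the vertex $r$ in one of the following ways.
\begin{itemize}
\item[(a)] At most two arrows end at $r$, and they are special.
\item[(b)] The arrows ending at $r$ are an arbitrary arrow $(j,r)$ with $j$ of depth $1$, and possibly an arbitrary arrow $(j^-,r)$.
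\item[(c)] The only arrow ending at $r$ is $(j,r)$, where $j$ has depth at least $2$ and $\rho=2$.
\end{itemize}
\end{thm}

\noindent{\bf Proof:}
In both ranks $s$ is determined by its degree. If $s_k=1$, then (\ref{weightEq}) says $|E_k|\le1$. By Lemma \ref{EL}(iii), this holds for all vertices of weight $1$ if and only if they form a special forest. This proves the first statement.

It remains to decide when $|E_r|\le2$. A necessary condition is $|I_r|\le2$. In case (a) we have $E_r=I_r$ by Lemma \ref{EL}. In case (b) we have $n_{ir}=0$ for $i\ne j,j^-$, so $E_r\subset\{j,j^-\}$.

Suppose that $I_r=\{j\}$ and that we are not in case (a) or (b). Then $j$ has depth at least $2$ and $\rho\ge2$. Put $l=j^-$. We have $n_{ir}=\rho\,n_{ij}$ for $i<j$. Moreover $n_{ij}=0$ for $l<i<j$, and $n_{ij}=n_{il}$ for $i<l$, because $(l,j)$ is special. Hence $c_{lr}=(\rho-1)n_{lj}>0$, and the elements $\ge l$ of $E_r$ are $j$ and $l$. For $i<l$ we get
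\[ c_{ir}=(\rho-2)\,n_{il}, \]
as long as $E_r$ has no element strictly between $i$ and $l$. Since $l$ has a parent, some $n_{il}$ is positive. So $|E_r|\le2$ if and only if $\rho=2$, which is case (c).

Suppose finally that $I_r=\{j',j\}$ with $j'<j$, and that $|E_r|\le2$. Then $E_r=I_r$, and $(j',r)$ is special by Lemma \ref{EL}. If $(j,r)$ is special, we are in case (a). Otherwise $m_{j^-jr}>n_{j^-j}$, so $j^-=j'$ by Lemma \ref{EL}(ii). If $j'$ had a parent $i$, then $m_{ijr}=\rho\,n_{ij}>n_{ij}$ with $i\notin I_r$, contradicting the same lemma. So $j$ has depth $1$, and we are in case (b). $\Box$

\begin{thm}\label{sixThm}
The homogeneous Riemannian hypersurfaces of degree $d\le6$ are given by the following table.
\end{thm}

\begin{center}
\begin{tabular}{|c|l|p{7.4cm}|}\hline
$d$ & weight $s$ & metric quiver\\ \hline\hline
2--6 & $(s_1,s_2)$ coprime & arbitrary\\ \hline
3--6 & $(1,\dots,1)$ & special forest\\ \hline
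4 & $(1,1,2)$ & arbitrary\\ \hline
5 & $(1,1,3)$ & arbitrary\\
 & $(1,2,2)$ & special forest\\
 & $(1,1,1,2)$ & as in Theorem \ref{rankThm} (a)--(c)\\ \hline
6 & $(1,1,4)$, $(1,2,3)$ & arbitrary\\
 & $(1,1,1,3)$ & special forest on $1,2,3$, with arbitrary arrows to $4$\\
 & $(1,1,2,2)$ & arbitrary on $1,2,3$; either $U_{34}=0$, or $(3,4)$ is special and is the only arrow to $4$\\
 & $(1,1,1,1,2)$ & as in Theorem \ref{rankThm} (a)--(c)\\ \hline
\end{tabular}
\end{center}

\medskip
\noindent{\bf Proof:}
The table contains all nondecreasing sequences of positive integers with greatest common divisor $1$ and sum between $2$ and $6$. Condition (\ref{weightEq}) is void for $k\le2$. For $k=3$ it is void if $s_3\ge s_1+s_2$, and otherwise it means $|E_3|\le1$. For $k=4$ it is void if $s=(1,1,1,3)$. If $s=(1,1,2,2)$, it means that $3\notin E_4$ or $E_4=\{3\}$, and $3\in E_4$ is equivalent to $U_{34}\ne0$. Now apply Theorem \ref{mainThm}, Lemma \ref{EL}(iii) and Theorem \ref{rankThm}. $\Box$

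\medskip
For $d\le3$ this is the classification of \cite{dW-VP} and \cite[Thm.\ 2.8]{C}. The cubic polynomial of rank three is
\begin{equation}\label{cubicEq}
D=x_1x_2x_3-x_1|x_{23}|^2-x_2|x_{13}|^2-x_3|x_{12}|^2+2\la x_{12}x_{23},x_{13}\ra .
\end{equation}

\subsection{Quartics, moduli and singularities at infinity}\label{quarticSec}
We write out the first degree not covered by \cite{C}.

\begin{cor}\label{quarticCor}
Up to equivalence, the homogeneous Riemannian quartic hypersurfaces are the components through $e$ of the level sets $\{h=1\}$ of the following polynomials.
\begin{itemize}
\item[I.] Rank $2$: $h=x_2^2\,(x_1x_2-|x_{12}|^2)$, for any Euclidean space $N_{12}$.
\item[II.] Rank $3$: for any isometric map $N_{12}\times N_{23}\to N_{13}$,
\[ h=(x_1x_3-|x_{13}|^2)(x_2x_3-|x_{23}|^2)-|x_3x_{12}-x_{13}x_{23}^*|^2 . \]
\item[III.] Rank $4$: for any special forest with four vertices,
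\[ h=x_4D(x')-dD_{x'}(ww^*),\qquad w=(x_{14},x_{24},x_{34}), \]
with $D$ as in (\ref{cubicEq}).
\end{itemize}
In III, a disconnected forest gives a product of polynomials of lower degree in separate variables. The connected forests, with their arrows and data, are:
\begin{itemize}
\item[1)] $(1,2),(1,3),(1,4)$: three Euclidean spaces.
\item[2)] $(1,2),(2,3),(1,4)$: a Clifford module structure on $U_{12}$, and a Euclidean space $U_{14}$.
\item[3)] $(1,2),(2,3),(2,4)$: two unrelated Clifford module structures on the same space $U_{12}$.
\item[4)] $(1,2),(2,3),(3,4)$: either any Clifford module structure on $U_{12}$ and $U_{34}=\R$, or $(U_{12},U_{23})=(K^m,K)$ with $K=\C$ or $\HH$ acting by scalar multiplication, and a real subspace $U_{34}\subset K_3\cong K$.
\end{itemize}
\end{cor}

\noindent{\bf Proof:}
The weights are $(1,3)$, $(1,1,2)$ and $(1,1,1,1)$, and the polynomials are computed from (\ref{recEq}). An $N$-algebra of rank $3$ is just an isometric map. In III the polynomial $D(x'-\tau ww^*)$ has degree at most one in $\tau$, by the proof of Proposition \ref{polyProp}. There are four rooted trees with four vertices, and their data are given by Lemma \ref{attachL}. $\Box$

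\begin{rem}\label{HurwitzRem}
The polynomials II appear as relative invariants in \cite{Na3}. By Theorem \ref{mainThm}, two of them with $N_{12}\ne0$ define equivalent hypersurfaces only if their isometric maps are isomorphic. The triples $(n_{12},n_{23},n_{13})$ which occur are exactly the sizes of real formulas expressing a product of two sums of squares as a sum of squares of bilinear forms. Determining these is Hurwitz's problem, which is open.
\end{rem}

For cones, the dimension $11$ in the next statement goes back to Vinberg \cite{V2} and to Kaneyuki and Tsuji \cite{K-T}. We find that it is the threshold in each single degree $d\ge4$.

\begin{cor}
Let $d\ge4$. Up to equivalence, the homogeneous Riemannian hypersurfaces of degree $d$ in $\R^n$ are finite in number if $n\le10$, and they contain a continuous family if $n\ge11$.
\end{cor}

\noindent{\bf Proof:}
Let $n\le10$ and $A_{ijk}\ne0$. The dimensions $a,b,c$ of $U_{ij}$, $U_{jk}$, $N_{(i,j,k)}$ satisfy $a,b\ge2$, $c\ge\max(a,b)$ and $a+b+c\le n-3\le7$. Hence $a=b=2$ and $c\le3$. So $A_{ijk}=\lambda J\otimes J$, where $J$ is a rotation by a right angle. Its eigenvalues are $\pm\lambda$, each of multiplicity two, and $c\le3$ forces $\lambda=\pm1$. Thus there are only finitely many metric quivers, and each has finitely many weights of degree $d$.

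For $n\ge11$ take $U_{12}=U_{23}=\R^2$, $U_{13}=\R^{n-11}$, $A_{123}=\lambda J\otimes J$ with $0\le\lambda<1$, and $s=(1,1,d-2)$. Then $s$ is a weight of degree $d$, and $\dim V=n$. The eigenvalues of $A_{123}$ distinguish the resulting hypersurfaces. $\Box$

\medskip
A hypersurface $\cH$ is called {\bf singular at infinity} if $dh$ vanishes at a nonzero boundary point of $\R^+\cH$. For homogeneous $\cH$ this is known in degrees three and four and for surfaces, and it was expected in general, see \cite[\S2]{L-S}.

\begin{cor}
Every homogeneous Riemannian hypersurface of degree $d\ge3$ is singular at infinity.
\end{cor}

\noindent{\bf Proof:}
Since $r\ge2$, the vector $e_1$ lies on the boundary of $\Omega$, and the smallest weight satisfies $s_1\le d/2$, hence $s_1\le d-2$. By (\ref{degEq}), the polynomial $h(x+\tau e_1)$ has degree at most $d-2$ in $\tau$, for every $x$. Its coefficient of $\tau^{d-1}$ is $dh_{e_1}(x)$, so $dh_{e_1}=0$. $\Box$

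\end{document}
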